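# One Observation Is PSPACE-Hard, Two Agents Are Undecidable: The Limits of Dynamic Controllability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic controllability of a simple temporal network with uncertainty (STNU) is decidable in polynomial time. Comin and Rizzi showed that conditional networks without uncertain durations can be checked in time polynomial in the network size, the weights and the number of scenarios. They proposed extending their method to networks with both features. We show that no such bound is possible unless P = PSPACE: an STNU with a *single* Boolean observation is already PSPACE-hard to check, even with unary weights. We then show that dynamic controllability of an STNU executed by *two* cooperating agents is undecidable, with no conditions or disjunctions at all. This holds for every class of strategies that contains the piecewise-linear ones. Over bounded integer time, the two-agent problem is NEXP-complete.

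## 1. Introduction

A temporal network is dynamically controllable if its events can be scheduled online, using only past observations, so that all constraints hold whatever nature does. A central question in the area is how far the model can be enriched while this property remains checkable.

### Previous results

**Uncertain durations.** STNUs can be checked in polynomial time [1, 2], and in O(n³) time for n time points [3]. Bit-Monnot and Morris [4] extended polynomial-time checking to a single agent who observes only some of the events.

**Conditions.** In a conditional simple temporal network (CSTN), constraints depend on a set P of propositions observed during execution. Comin and Rizzi [5] reduced the problem to mean-payoff games. Their running time is polynomial in the network size, the largest weight W, and the number 2^|P| of scenarios. The recent strongly polynomial algorithms for mean-payoff games, beginning with OpenAI's (see [6]), replace W by log W in this statement. Cairo and Rizzi [7] proved PSPACE-completeness, using a number of propositions linear in the number of quantified variables.

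**Both together.** Networks with conditions and uncertain durations are called CSTNUs [8]. They have complete algorithms [9, 10], and Bhargava and Williams [11] place the problem in PSPACE. The known hardness is inherited from CSTNs, so it needs many propositions. This leaves room for a common generalization of [3] and [5] that is polynomial in the number of scenarios. Extending the method to CSTNUs is one of the two problems posed at the end of [5]; the other was settled in [7].

**Several agents.** In a multi-agent STNU [12, 13], each agent controls and observes only its own events. The methods of [12, 13] search for a decoupling into single-agent problems, which is a sufficient condition for controllability. For a richer model with disjunctive constraints, Bhargava and Williams [14] obtain NEXP-completeness. Theorem 2 shows that such an upper bound requires time values of bounded precision.

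### New results

**Theorem 1.** Dynamic controllability of CSTNUs with exactly one proposition is PSPACE-hard. This holds even if all numbers are written in unary and the proposition is observed after every uncertain duration has ended.

With the upper bound of [11], the problem is PSPACE-complete. Unless P = PSPACE, no algorithm runs in time (nW)^f(|P|), for any function f. Removing either the proposition or the uncertain durations makes the problem polynomial.

Call a strategy *piecewise linear* if its graph is a finite Boolean combination of linear inequalities with rational coefficients.

**Theorem 2.** From a relational first-order sentence ψ without equality, one can compute a two-agent STNU N_ψ such that:

1. N_ψ is dynamically controllable if and only if ψ is satisfiable.
2. If ψ has a finite model, then N_ψ is controlled by a piecewise-linear strategy.

Dynamic controllability of two-agent STNUs is therefore undecidable. It remains undecidable when strategies are restricted to any class containing the piecewise-linear ones.

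**Theorem 3.** If all durations and times must be integers, and all times must lie in a given interval [0, H], then dynamic controllability of two-agent STNUs is NEXP-complete. Hardness holds with unary numbers.

To my knowledge, all three results are new. The hardness proofs use only classical facts about quantified Boolean formulas and first-order logic.

## 2. Definitions

### 2.1 Networks and strategies

An **STNU** has finitely many time points, each *controllable* or *contingent*. Each contingent point c is the end of exactly one *link*. The link starts at a controllable point a and has integer bounds 0 < l < u. Nature chooses its duration t_c − t_a in [l, u]. The network also has *requirements* t_v − t_v′ ≤ w, with w an integer.

A **CSTNU** also has propositions, whose truth values nature chooses. Each proposition is revealed when its own controllable *observation point* is executed. A requirement may be labelled by a conjunction of literals, and then it applies only when the label is true. We never label time points, so the well-definedness conditions of [5, 8] hold trivially. A single agent, the planner, owns all points.

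A **two-agent STNU** has no propositions, and each point is owned by Alice or Bob. Links and requirements may join points with different owners. A link from one agent to the other models a signal with uncertain delay.

A *situation* specifies all durations and truth values. A *strategy* assigns a real time to each controllable point in each situation. It is *viable* if all applicable requirements hold in every situation.

An agent's *history* at time τ records the times of its contingent points that occurred before τ, and the values of the propositions revealed before τ. A strategy is *dynamic* if the following holds for all situations ω, ω′ and all controllable points x:

> If x is executed at time τ in ω, and the owner of x has the same history at τ in ω and ω′, then x is executed at τ in ω′.

A network is **dynamically controllable** if it has a viable dynamic strategy.

In the literature, "before τ" means either < τ or ≤ τ. Our proofs work for both readings. The strategies we construct use an observation only after at least one time unit has passed, and our impossibility arguments allow instantaneous reaction.

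### 2.2 Writing networks as programs

Each network we build has a controllable reference point Z in *slot* 0, with arbitrary owner. Further points occupy slots 1, 2, …. The *value* of a point in slot i is its time minus (t_Z + iK), for a constant K fixed below. We use the same symbol for a point and its value.

A *term* is a value plus an integer. Since Z has value 0, integers are terms. Every non-strict inequality between two terms is a requirement.

We describe a network by a sequence of instructions. Each creates a point in the next slot, owned by the agent concerned.

- **Choose v ∈ [f, g]**, for terms f and g. This creates a controllable point with the requirements f ≤ v ≤ g.
- **Receive v ∈ [f, f + w]**, for a term f from an earlier slot and an integer w > 0. This creates a contingent point. If f = v′ + α, with v′ in slot j and v in slot i, the link from v′ to v has bounds (i − j)K + α and (i − j)K + α + w.

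If v′ is contingent, the link instead starts at an auxiliary controllable point, which belongs to the owner of v′ and is required to occur exactly one unit after v′. Both bounds then decrease by one. The owner can always execute this point and has no freedom in doing so, so we ignore it from now on.

In our programs α ≥ −1, and the instructions confine all values to [−B, B] for some integer B ≥ 1. We take K = 2B + 2, so every link has 0 < l < u.

Each slot holds one point, with one exception: the last slot in Section 3, which also contains the only observation point.

**Lemma 1.** Under a viable dynamic strategy, every value chosen outside the exceptional slot is a function of the values its owner received in earlier slots. Conversely, rules of this form that meet the requirements, together with t_Z = 0, satisfy the dynamic condition.

*Proof.* Under a viable strategy, slot i lies in the time window t_Z + [iK − B, iK + B]. These windows are disjoint, and Z occurs first.

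Take two situations. At the earlier of their two times for Z, both histories are empty, so the two times agree. Thus t_Z is constant, and the windows do not depend on the situation.

When the point in a non-exceptional slot i is chosen, its owner's history consists exactly of the values that the owner received in earlier slots. This holds at that instant in every situation. Both claims follow. ∎

We may therefore treat execution as a game played slot by slot, in which nature picks each received value from its interval.

## 3. One proposition

A *min-condition* is an inequality min(x, y) ≤ z between terms. These are the two-headed hyperarc constraints of [5]. We first encode a quantified formula using uncertain durations and many min-conditions. We then enforce all the min-conditions with one proposition.

### 3.1 From quantified formulas to min-conditions

Let Φ be a quantified Boolean formula with variables w₁, …, w_N, quantified in this order. Its matrix is a conjunction of m ≥ 1 clauses with three literals each. Deciding whether Φ is true is PSPACE-complete [15]. Put G = N + 4.

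The program Π_Φ is as follows.

1. For i = 1, …, N: choose ξ_i, α_i⁰, α_i¹ ∈ [0, G], then receive γ_i⁰ ∈ [α_i⁰, α_i⁰ + 2G] and γ_i¹ ∈ [α_i¹, α_i¹ + 2G].
2. Choose ξ_{N+1} ∈ [0, G].
3. For each clause, choose two values μ, ν ∈ [0, 3G].

The further requirements are:

- ξ₁ ≤ 0;
- ξ_{i+1} ≤ γ_i⁰ and ξ_{i+1} ≤ γ_i¹, for every i;
- α_i⁰ ≤ ξ_i and α_i¹ ≤ ξ_i, for every universal w_i.

For every existential w_i we have the min-condition

$$\min(\alpha_i^0,\alpha_i^1)\le \xi_i. \tag{1}$$

Associate γ_i¹ with the literal w_i and γ_i⁰ with ¬w_i. For a clause whose literals are associated with γ, γ′, γ″, we have the min-conditions

$$\min(\gamma,\gamma')\le\mu,\qquad \min(\mu,\gamma'')\le\nu,\qquad \min(\nu,2G)\le \xi_{N+1}+G. \tag{2}$$

All terms in (1) and (2) lie in [0, 3G].

An early γ represents a true literal. We borrow from [7] the idea that nature loses if she does not follow the planner's choice for an existential variable.

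**Lemma 2.**

(a) If Φ is true, the planner can ensure all requirements and all min-conditions.

(b) If Φ is false, the planner cannot ensure the requirements together with the weaker conditions min(x, y) ≤ z + 1.

*Proof.* (a) The planner follows a winning strategy for Φ and builds an assignment as the play proceeds. At stage i he sets ξ_i = 0.

- If w_i is universal, he sets α_i⁰ = α_i¹ = 0.
- If w_i is existential and the winning move is β, he sets α_i^β = 0 and α_i^{1−β} = G.

If γ_i^β < G for some β, he records w_i = β for one such β and continues. At an existential stage this is necessarily his own move, because the other γ is at least G.

If both γ_i⁰ and γ_i¹ are at least G, he *escapes*: he sets all later ξ's and α's to G. Every later γ is then at least G. If he never escapes, he sets ξ_{N+1} = 0. In either case the requirements and (1) hold.

For each clause he sets μ = min(γ, γ′) and ν = min(μ, γ″). After an escape, ξ_{N+1} + G = 2G, so (2) holds. Without an escape, the recorded assignment satisfies the clause. Then ν < G, and again (2) holds.

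(b) Suppose the planner can ensure these inequalities. Nature builds an assignment while maintaining two invariants at stage i: the remaining quantified formula is false, and ξ_i ≤ i − 1.

If w_i is universal, she picks a value β that keeps the formula false. Then α_i^β ≤ ξ_i ≤ i. If w_i is existential, both values keep the formula false, and the weakened (1) gives a β with α_i^β ≤ ξ_i + 1 ≤ i.

She records w_i = β and plays

$$\gamma_i^\beta=\alpha_i^\beta,\qquad \gamma_i^{1-\beta}=\alpha_i^{1-\beta}+2G\ge 2G.$$

This forces ξ_{i+1} ≤ i, so the invariants persist.

At the end some clause is false, and its three γ's are at least 2G. The weakened (2) gives μ ≥ 2G − 1, then ν ≥ 2G − 2, and finally ξ_{N+1} ≥ G − 3 = N + 1. This contradicts ξ_{N+1} ≤ N. ∎

Lemma 2 already shows that adding uncertain durations to the hyper temporal networks used in [5] makes controllability PSPACE-hard.

### 3.2 One proposition enforces every min-condition

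The next lemma is the main step. Although the proposition is observed only once in each play, it can test different conditions in different plays, and the planner must be ready for all of them.

**Lemma 3.** Let Π be a single-agent program without propositions. Let min(x_i, y_i) ≤ z_i, for i = 1, …, q, be min-conditions whose terms Π confines to [0, R], where q and R are positive integers. One can append O(q) points and one proposition, using constants of size O(q²R), so that:

(a) If the planner can ensure the requirements of Π and all q conditions, then the resulting CSTNU is dynamically controllable.

(b) Under every viable dynamic strategy for the resulting CSTNU, min(x_i, y_i) ≤ z_i + 1 holds for all i in every play.

*Construction.* Put

$$Q=2R(q+1),\qquad D=(2q+1)Q.$$

Note that x_i + 2Ri ≤ Q − 1 for every i. Append these instructions.

1. For k = 1, …, q: choose a_k ∈ [0, Q], then receive c_k ∈ [a_k, a_k + 2Qk].
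2. Choose a_{q+1} ∈ [0, Q] and b ∈ [0, Q].
3. Receive e ∈ [b, b + D].
4. Choose T ∈ [0, Q + D]. This is the observation point of the proposition p.

Add the requirements

$$a_{k+1}\le c_k,\qquad a_{k+1}\le z_k+Rk,\qquad c_k\le T\qquad(1\le k\le q),\qquad e\le T. \tag{3}$$

Now consider the following 2q conditions, for i = 1, …, q:

$$\min\bigl(T-(2i-1)Q,\ \ x_i+2Ri\bigr)\le e, \tag{A$_i$}$$

$$\min\bigl(T-D-Ri,\ \ y_i+Ri\bigr)\le a_{q+1}. \tag{B$_i$}$$

Adding a constant to both sides puts each of them in the form

$$\min(T,v)\le u, \tag{4}$$

where u and v are terms from slots before that of T, with values in [0, 2D − 1]. For each of these 2q conditions, add a controllable point Y ∈ [0, 2D] *in the same slot as T*, with two labelled requirements:

$$Y\le u+1\ \text{ if }\neg p,\qquad\qquad Y\ge v+1\ \text{ if }p. \tag{5}$$

This completes the network. All new values lie in [0, 2D].

Informally, nature selects index k by making c_k late and the subsequent c's early. The possibility of an early e then forces b to encode x_k. A late e carries that value into T, where (B_k) combines it with y_k.

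*Proof of (a).* Write m_i = min(x_i, y_i) ≤ z_i, and put x₀ = m₀ = 0. The planner sets

$$a_1=0,\qquad a_{k+1}=\min(c_k,\ m_k+Rk).$$

These values lie in [0, Q] and meet the first two requirements in (3). Also a_k ≤ c_k and a_k ≤ m_{k−1} + R(k − 1) ≤ Rk, so the sequence a_k is nondecreasing.

Let κ be the largest k with c_k ≥ Q, or 0 if there is none. Then

$$a_{q+1}\ge a_{\kappa+1}=m_\kappa+R\kappa. \tag{6}$$

For k ≤ κ we have c_k ≤ Q + 2Qk, and for k > κ we have c_k < Q. Hence

$$c_k\le(2\kappa+1)Q\le D\qquad\text{for all }k. \tag{7}$$

The planner sets

$$b=x_\kappa+2R\kappa,\qquad T=\max(e,c_1,\dots,c_q).$$

Then b ≤ Q and T ≤ b + D, and all of (3) holds.

We check (A_i) in three cases.

- If i ≤ κ, then x_i + 2Ri ≤ b ≤ e.
- If e ≥ Q, then x_i + 2Ri ≤ e.
- Otherwise i > κ and e < Q. By (7), T ≤ (2κ + 1)Q ≤ (2i − 1)Q. The first term of the minimum is therefore at most 0 ≤ e.

We check (B_i) using (6) and T − D ≤ x_κ + 2Rκ.

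- If i < κ, the second term is at most R + Ri ≤ Rκ.
- If i = κ, the minimum is at most min(x_κ + Rκ, y_κ + Rκ) = m_κ + Rκ.
- If i > κ, the first term is at most R + 2Rκ − R(κ + 1) = Rκ.

So every condition (4) holds. It remains to schedule the corresponding point Y.

If v ≤ u, set Y = u + 1, which meets both requirements in (5). If v > u, then (4) gives T ≤ u, so p is revealed at least one unit before the time with value u + 1. Set Y = u + 1 if p is false, and Y = v + 1 if p is true.

The value T depends only on earlier slots. Each Y depends only on earlier slots and possibly on p, and it depends on p only when Y ≥ T + 1. Together with Lemma 1, this shows that the strategy is viable and dynamic.

*Proof of (b).* Fix a viable dynamic strategy. Once all durations are fixed, the values before the last slot do not depend on p, by Lemma 1. Put T* = max(e, c₁, …, c_q). By (3), T ≥ T* for both truth values of p.

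We claim that for each condition (4),

$$\min(T^*-1,\ v)\le u. \tag{8}$$

Suppose not. When p is false, (5) gives Y ≤ u + 1 < T*. At that instant p is unrevealed in both situations, so the histories agree. Thus Y has the same value when p is true. But then Y ≤ u + 1 < v + 1, which violates (5). This proves (8).

Now fix any play of Π and any index k. Let nature play

$$c_k=a_k+2Qk,\qquad c_j=a_j\quad(j\ne k).$$

By (3),

$$a_{q+1}\le\dots\le a_{k+1}\le z_k+Rk. \tag{9}$$

The values a_{q+1} and b are chosen before e is received. They are therefore the same in the following two continuations.

*Early continuation, e = b.* Here T* ≥ c_k ≥ 2Qk, so

$$T^*-1-(2k-1)Q\ \ge\ Q-1\ \ge\ x_k+2Rk.$$

Applying (8) to (A_k) gives b ≥ x_k + 2Rk.

*Late continuation, e = b + D.* Here T* ≥ b + D ≥ x_k + 2Rk + D. Applying (8) to (B_k) gives

$$a_{q+1}\ \ge\ \min(x_k-1,\ y_k)+Rk.$$

With (9), this yields min(x_k, y_k) ≤ z_k + 1. ∎

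### 3.3 Proof of Theorem 1

Apply Lemma 3 to Π_Φ, with R = 3G and q ≤ N + 3m.

If Φ is true, Lemmas 2(a) and 3(a) show that the network is dynamically controllable. If Φ is false, a viable dynamic strategy would, by Lemmas 1 and 3(b), give a way of playing Π_Φ that Lemma 2(b) rules out.

The network has O(N + m) points and one proposition, which is observed in the last slot. All its numbers, including K, are polynomial in N + m. It can therefore be written in unary in polynomial time. ∎

## 4. Two agents

Requirements are conjunctions of difference constraints, so they cannot state a disjunction directly. We obtain disjunctions from communication. Alice must send Bob one bit, and she can do so exactly when at least one of several noisy channels is wide enough.

### 4.1 Enforcing a disjunction

Fix an integer M ≥ 2. A *strict clause* is a disjunction

$$(a_1<b_1)\ \vee\ \dots\ \vee\ (a_r<b_r),$$

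where the a_j and b_j are terms from earlier slots with values in [0, M]. They may belong to either agent. The *test* for this clause is the following program. Each step is completed for all j before the next begins.

1. Bob receives a′_j ∈ [a_j − 1, a_j] and b′_j ∈ [b_j, b_j + 1].
2. Alice receives a″_j ∈ [a′_j − 1, a′_j] and b″_j ∈ [b′_j, b′_j + 1].
3. Alice receives a secret s ∈ [0, 2].
4. Alice chooses y_j ∈ [a″_j, b″_j + M].
5. Bob receives y′_j ∈ [y_j, y_j + M].
6. Bob chooses g ∈ [s, s + 1].

All these values lie in [−2, 3M + 2]. In step 6 Bob must meet a requirement involving s, which he has not seen.

**Lemma 4.**

(a) There are piecewise-linear rules, in which each agent uses only the values it has received during the test, that meet the test's requirements whenever the clause is true.

(b) Under every viable dynamic strategy for a program containing the test, the clause is true in every play.

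*Proof.* (a) If s ≤ 1, Alice sets y_j = a″_j for every j. Otherwise she sets y_j = b″_j + M for every j. Both choices are allowed, since a″_j ≤ M ≤ b″_j + M.

Bob takes the first j with a′_j < b′_j. One exists, because a′_j ≤ a_j and b_j ≤ b′_j for all j, and the clause is true. For this j,

$$s\le1\ \Longrightarrow\ y'_j\le a''_j+M\le a'_j+M,$$

$$s>1\ \Longrightarrow\ y'_j\ge b''_j+M\ge b'_j+M>a'_j+M.$$

Bob sets g = 1 if y′_j ≤ a′_j + M, and g = 2 otherwise. In both cases g ∈ [s, s + 1].

(b) Suppose some play reaches the test with b_j ≤ a_j for all j. Nature makes every copy exact, so that a″_j = a′_j = a_j and b″_j = b′_j = b_j. Whatever the secret is, Alice must choose

$$y_j\in[a_j,\ b_j+M]\subseteq[b_j,\ b_j+M].$$

Nature can therefore deliver y′_j = b_j + M for every j.

Bob then receives exactly the same values for s = 0 as for s = 2. By Lemma 1 he chooses the same g. But g must lie in [0, 1] in the first case and in [2, 3] in the second, a contradiction. ∎

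Part (b) holds whatever the agents have learned before the test, because the secret is new. Tests can therefore be run one after another.

### 4.2 Encoding a first-order sentence

We use the familiar two-prover arrangement in which one player acts as an oracle against which the other is checked [16, 17]. Here Bob describes a structure, and Alice shows that ψ holds in it.

Write ψ in prenex form with variables v₁, …, v_k and a matrix φ in conjunctive normal form. We may assume that all relation symbols have the same arity h ≥ 1, by repeating the last argument of shorter atoms. This does not change the possible sizes of models.

The program N_ψ has three parts.

1. For i = 1, …, k, Alice receives v_i ∈ [0, M] if v_i is universal, and chooses v_i ∈ [0, M] if it is existential. Then, for each atom A of φ, she chooses θ_A ∈ [0, M].
2. Bob receives u₁, …, u_h ∈ [0, M]. Then, for each relation symbol E, he chooses ρ_E ∈ [0, M].
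3. The agents run the test for each of the strict clauses below, one after another.

A report θ_A or ρ_E means "true" if it exceeds 1 and "false" if it is less than 1.

**Matrix clauses.** For each clause of φ, replace each positive literal A by 1 < θ_A and each negative literal ¬A by θ_A < 1.

**Agreement clauses.** For an atom A = E(v_{i₁}, …, v_{i_h}), put

$$\mathrm{Diff}_A=\bigvee_{j=1}^{h}\bigl(v_{i_j}<u_j\ \vee\ u_j<v_{i_j}\bigr),$$

and include the two clauses

$$\mathrm{Diff}_A\vee(\theta_A<1)\vee(1<\rho_E),\qquad \mathrm{Diff}_A\vee(1<\theta_A)\vee(\rho_E<1). \tag{10}$$

**Lemma 5.** If N_ψ is dynamically controllable, then ψ is satisfiable.

*Proof.* Fix a viable dynamic strategy. All tests come after parts 1 and 2, so Lemma 1 gives the following.

- Bob's report ρ_E is a function of u = (u₁, …, u_h) alone.
- Each existential v_i is a function of the preceding universal values.
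- None of Alice's choices in part 1 depends on u.

Define a structure with domain [0, M] by declaring E(u) true exactly when ρ_E(u) > 1.

Fix any play of part 1 and any atom A = E(v_{i₁}, …, v_{i_h}). Nature can continue with u = (v_{i₁}, …, v_{i_h}), which makes Diff_A false. By Lemma 4(b), both clauses in (10) hold in this continuation. If θ_A > 1, the first gives ρ_E(u) > 1, so A is true in the structure. If θ_A < 1, the second gives ρ_E(u) < 1, so A is false.

This argument applies to every atom for the same play of part 1. The matrix clauses also hold in that play, by Lemma 4(b). Hence every clause of φ contains a true literal.

Alice's rules for the existential variables are thus Skolem functions for ψ in this structure. ∎

**Lemma 6.** If ψ is satisfiable, then N_ψ is dynamically controllable. If ψ has a finite model, the strategy can be taken piecewise linear.

*Proof.* By the Löwenheim–Skolem theorem, ψ has a finite or countable model. Fix such a model, Skolem functions for ψ in it, and a surjection π from [0, M] onto its domain. Fix also one preimage of each element.

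Alice interprets each universal value through π. For an existential variable, she applies its Skolem function and chooses the fixed preimage of the result. She sets θ_A = 2 if A is true under the assignment π(v₁), …, π(v_k), and θ_A = 0 otherwise.

Bob sets ρ_E = 2 if E(π(u₁), …, π(u_h)) holds, and ρ_E = 0 otherwise.

The matrix clauses hold because φ is true under Alice's assignment. If Diff_A is false, both agents evaluate E on the same tuple, so θ_A = ρ_E ∈ {0, 2}. Thus (10) always holds. The agents pass every test by Lemma 4(a), and the strategy is dynamic by Lemma 1.

If the model is finite, take π constant on each of finitely many intervals with rational endpoints, and take rational preimages. Every rule is then piecewise linear, and hence so is the strategy. ∎

### 4.3 Proof of Theorem 2

Take M = 2. Lemmas 5 and 6 give statements 1 and 2.

We use Trakhtenbrot's theorem in its inseparability form (see [18]): no decidable set of sentences contains every finitely satisfiable sentence and no unsatisfiable one. It holds already for relational sentences without equality.

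Let 𝒮 be any class of strategies containing the piecewise-linear ones. Consider the set of ψ for which N_ψ has a viable dynamic strategy in 𝒮. By Lemma 6 it contains every finitely satisfiable sentence. By Lemma 5 it contains no unsatisfiable one. So it is undecidable. ∎

**Corollary 7.** For two-agent STNUs:

1. No system of finite, mechanically checkable certificates of controllability is both sound and complete. In particular, this applies to every checkable notion of decoupling.
2. Some controllable networks have no viable dynamic piecewise-linear strategy.
3. Among networks that have such a strategy, the size of the smallest one is not bounded by any computable function of the network size.

*Proof.* The unsatisfiable sentences are recursively enumerable and satisfiability is undecidable. So the satisfiable sentences are not recursively enumerable. By Theorem 2, neither are the controllable networks, which proves 1.

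Whether a given piecewise-linear strategy is viable and dynamic is expressible in linear real arithmetic, which is decidable. Such strategies are therefore checkable certificates, and 2 follows from 1. A computable size bound would let us decide their existence by exhaustive search, contradicting Theorem 2. ∎

### 4.4 Proof of Theorem 3

**Membership.** There are at most exponentially many integer situations. Guess the time in [0, H] of every controllable point in each of them. Check the requirements and the horizon in each situation, and check the dynamic condition for each pair of situations. This takes nondeterministic exponential time.

**Hardness.** Lewis [19] proved that satisfiability of relational, equality-free sentences with prefix ∃\*∀\* is NEXP-complete. We may assume that the matrix is in conjunctive normal form. To achieve this, introduce for each subformula a new relation symbol on all the variables, together with its defining clauses. This keeps the prefix and increases the size polynomially.

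If such a sentence has d existential variables and is satisfiable, it has a model with at most max(d, 1) elements, obtained by restricting any model to the witnesses.

Construct N_ψ with M = max(d, 2), and let H be the end of the last slot's window when t_Z = 0. The network and its numbers have polynomial size in unary.

Lemmas 1, 4 and 5 hold over the integers, because every move used in their proofs is an integer when the earlier values are. The structure in Lemma 5 now has domain {0, …, M}. For Lemma 6, take π to be a surjection from {0, …, M} onto the small model.

Thus N_ψ is controllable over integer time exactly when ψ is satisfiable. ∎

## 5. Open questions

The networks in Theorem 1 have one proposition but many labelled requirements. The proof does not settle the case of a bounded number of labelled requirements. The networks in Theorem 2 have links in both directions between the agents, and the proof does not settle the case in which all such links go in one direction.
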